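\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{rem}{Remark}
\newtheorem*{quest}{Question}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\tw}{\operatorname{tw}}

\begin{document}

\title{Overtwisted open books far from sobering arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goodman proved that an open book is overtwisted exactly when it is stably equivalent to one with a sobering arc. We determine the pages on which the number of stabilizations in this theorem is bounded. They are the disk, the annulus and the pair of pants, and on these one stabilization is enough. Every other page has overtwisted monodromies $D_c^{\pm n}\phi$ which need at least a constant times $\sqrt n$ stabilizations. If the page has first Betti number at least three, that many can be needed even to reach an open book which is not right-veering. Families with a fixed page and the latter property exist for every overtwisted contact structure.
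\end{abstract}

\maketitle

\section{Introduction}

Every contact structure on a closed oriented three-manifold is compatible with an open book $B=(\Sigma,\phi)$, where the page $\Sigma$ is a compact surface and the monodromy $\phi$ is an automorphism of it \cite{Gi}. We call $B$ overtwisted if its contact structure is. Stabilizing $B$, that is, plumbing a positive Hopf-band onto the page, does not change the contact structure.

Goodman \cite{Go} showed how to see overtwistedness in the page. An arc is \emph{sobering} if, roughly, it meets its image under $\phi$ only negatively. His theorem says that an open book is overtwisted if and only if it is stably equivalent to one with a sobering arc. Honda, Kazez and Mati\'c \cite{HKM1} proved that it is enough to reach an open book which is not \emph{right-veering}, meaning that some arc is sent to the left at one end. Later criteria of Wand \cite{Wa} and of Ito and Kawamuro \cite{IK2} use systems of arcs. Each of these theorems allows an unspecified number of stabilizations. We ask how many the first two need.

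\begin{defn}
A \emph{path} is a finite sequence of open books, each a stabilization or a destabilization of the one before. For an overtwisted open book $B$, let $s(B)$ be the least number of stabilizations in a path from $B$ to an open book with a sobering arc. Let $r(B)$ be the least number in a path from $B$ to an open book which is not right-veering.
\end{defn}

The moves may come in any order, and destabilizations are free. We have $r(B)\le s(B)$, and Goodman's theorem is the statement that $s(B)$ is finite.

Write $b(\Sigma)$ for the first Betti number of $\Sigma$. If $b(\Sigma)\le 2$ then $r$ is always zero: this is elementary for planar pages, and for the one-holed torus it is proved in \cite{Ba,HKM3}. Answering a question of \cite{HKM1}, Lekili \cite{Le}, Lisca \cite{Li}, Ito and Kawamuro \cite{IK1}, and Kazez and Roberts \cite{KR} found overtwisted open books which are right-veering and do not destabilize. These have $r\ge1$. Park \cite{Pa} has recently found many more right-veering overtwisted monodromies on the four-holed sphere. We are not aware of an earlier lower bound greater than one for $r$ or $s$.

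Our main result decides, for every page, whether Goodman's theorem holds with a bounded number of stabilizations. The disk has no overtwisted monodromy, and $D_c$ denotes the positive Dehn twist about $c$.

\begin{thm}\label{main}
Let $\Sigma$ be a compact, connected, oriented surface with non-empty boundary.
\begin{enumerate}
\item An overtwisted open book with page $\Sigma$ has $s=0$ if $\Sigma$ is an annulus, and $s\le1$ if $\Sigma$ is a pair of pants.
\item If $\Sigma$ is not a disk, an annulus or a pair of pants, there are overtwisted open books $B_n=(\Sigma,D_c^{\pm n}\phi)$, $n\ge1$, and a constant $C$ such that
\[ s(B_n)\ge \sqrt n/80-C. \]
Here $c$, $\phi$ and the sign do not depend on $n$.
\item If $b(\Sigma)\ge3$, the $B_n$ can be chosen so that $r(B_n)\ge\sqrt n/80-C$.
\end{enumerate}
\end{thm}

So the criterion of \cite{HKM1} can be bounded only on the pages where it was known to need no stabilization at all. Fixing the contact manifold as well as the page does not help:

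\begin{thm}\label{fixed}
Let $(M,\xi)$ be closed, connected and overtwisted. There are open books $B_n$, $n\ge0$, all compatible with $\xi$ and all with the same page $\Sigma$, and a constant $C$, such that
\[ \sqrt n/80-C\le r(B_n)\le s(B_n)\le n. \]
Moreover, a path from $B_n$ to an open book which is not right-veering, with $\ell$ steps and with $b\le h$ for all its pages, satisfies $(\ell+1)h\ge n/3060-C$. There is such a path, ending at an open book with a sobering arc, with $\ell=2n$ and $h=b(\Sigma)+1$.
\end{thm}

Thus the least value of $(\ell+1)h$ grows exactly linearly in $n$. We have not closed the gap between $\sqrt n$ and $n$ for $s(B_n)$ itself.

The closest earlier lower bound is due to Baader and Misev \cite{BM}. They used stable commutator length to show that fibre surfaces in $S^3$ can need arbitrarily many Hopf plumbings before they become plumbings on a disk. Our target is harder to stay away from, since any open book acquires a sobering arc after one negative plumbing. We therefore need an invariant which sees the contact structure. We add up, with signs, the large twisting of the monodromy about those curves of the page whose Legendrian realizations have tight complement. A stabilization changes this sum by an amount at most linear in $b$, and the sum is essentially non-positive when some arc is sent to the left. The twisting numbers are a signed form of the annular projections of \cite{MM}, and summing them is in the spirit of the counting quasimorphisms of \cite{Br,BBF}. We prove the estimates we need directly.

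Section \ref{background} fixes conventions and recalls partial open books. Section \ref{twisting} proves that sums of twisting numbers are almost additive. Section \ref{special} treats the annulus and the pair of pants. Section \ref{bound} gives the lower bound for $r$ and $s$, and Section \ref{chains} constructs the examples.

\section{Background}\label{background}

\subsection{Topological conventions}

Surfaces are compact, connected and oriented, with non-empty boundary. Automorphisms fix the boundary pointwise and compose from right to left. A \emph{curve} is an isotopy class of simple closed curves not bounding a disk; it may be parallel to the boundary. \emph{Arcs} are properly embedded and are taken up to isotopy fixing their endpoints. A \emph{basis} of $\Sigma$ is a set of $b(\Sigma)$ disjoint arcs cutting $\Sigma$ into a disk. Every arc is disjoint from some basis: cut along the arc, take bases of the pieces, and add a parallel copy of the arc if it does not separate.

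Adding its ends to the universal cover $\tilde\Sigma$ gives a closed disk, whose boundary we call \emph{the circle}. A lift of an arc or curve has two endpoints on the circle. Two lifts \emph{cross} if their endpoints are distinct and linked. Two arcs or curves cross if some of their lifts do. Crossings of lifts, modulo deck transformations, correspond to interior intersection points in minimal position.

Let $o$ be the initial point of a lift $u$ of an arc $\alpha$. Order the other points of the circle from left to right as seen from $o$, and write $\prec$ for this order. The lift $\tilde\phi$ fixing $o$ preserves $\prec$. We say $\phi$ \emph{sends $\alpha$ to the left} if the terminal point of $\tilde\phi(u)$ precedes that of $u$.

\subsection{Open books}

Open books are taken up to isotopy of the monodromy and conjugation. To stabilize $(\Sigma,\phi)$ along an arc $\gamma$, attach a one-handle at $\partial\gamma$ to get $\Sigma'$, close $\gamma$ up over the handle to a curve $\hat\gamma$, and take $(\Sigma',D_{\hat\gamma}\phi)$.

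Following \cite[Section 3]{Go}, an arc $\alpha$ is \emph{sobering} if it is sent to the left at one or both ends and, in minimal position, all interior intersections of $\alpha$ with $\phi(\alpha)$ are negative. Here negative is the sign which occurs for the arc across an annulus whose monodromy is a negative power of the Dehn twist.

\subsection{Partial open books}

Let $B=(\Sigma,\phi)$, and let $Y\subset\operatorname{int}\Sigma$ be a subsurface such that every component of $\Sigma\setminus Y$ meets $\partial\Sigma$. Restricting $\phi$ to $\Sigma\setminus Y$ gives a partial open book with $R_+=Y$. It determines, up to contactomorphism, a contact manifold $E(B,Y)$ with convex boundary. We use the following facts from \cite[Sections 2--5]{HKM2}; see also \cite{EgO,SV}.
\begin{itemize}
\item[(P1)] If $B'$ is the stabilization of $B$ along any arc, which may pass through $Y$, then $E(B',Y)\cong E(B,Y)$.
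\item[(P2)] If $\phi$ sends an arc of $\Sigma\setminus Y$ to the left, then $E(B,Y)$ is overtwisted.
\item[(P3)] If $Y$ is an annular neighborhood of a homologically non-trivial curve, then $E(B,Y)$ is the exterior of the Legendrian realization of that curve on a page.
\item[(P4)] If $\Sigma\setminus Y$ is a collar of $\partial\Sigma$, then $E(B,Y)$ is the tight handlebody $\Sigma\times I$.
\end{itemize}

\begin{defn}
For a curve $x$, let $Y_x$ be an annular neighborhood of $x$ if $[x]\neq0$ in $H_1(\Sigma)$, and the subsurface bounded by $x$ if $[x]=0$. We call $x$ \emph{non-loose} if $E(B,Y_x)$ is tight. Let $\NN(B)$ be the set of non-loose curves, and $\NN_0(B)$ the subset of null-homologous ones.
\end{defn}

\begin{lem}\label{nonloose}
Let $\XX$ stand for either $\NN$ or $\NN_0$.
\begin{enumerate}
\item $\phi(\XX(B))=\XX(B)$.
\item If $B'$ is a stabilization of $B$ and $x\subset\Sigma$, then $x\in\XX(B')$ if and only if $x\in\XX(B)$.
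\item Every curve in $\XX(B)$ crosses every arc which is sent to the left.
\end{enumerate}
\end{lem}
\begin{proof}
Conjugation by $\phi$ identifies the partial open books of $x$ and $\phi(x)$, which gives (1). Part (2) follows from (P1), since $H_1(\Sigma)\to H_1(\Sigma')$ is injective. An arc disjoint from $x$ can be taken disjoint from $Y_x$, so (3) follows from (P2).
\end{proof}

\subsection{Tightness}

If $F$ is a simply connected surface and $d\beta$ is an area form on it, then $\ker(dt+\beta)$ is tight on $F\times\rr$, because each compact subset embeds in the standard $\rr^3$. Flowing a page along the Reeb field of the form of \cite{TW} puts the universal cover of the complement of the binding into this shape. Hence that complement is universally tight; compare \cite{EV}.

\begin{thm}[Colin \cite{Co}]\label{colin}
Let $T$ be an incompressible torus with linear characteristic foliation in a contact three-manifold. If the complement of $T$ is universally tight, so is the whole manifold.
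\end{thm}

\section{Twisting numbers}\label{twisting}

In this section $b=b(\Sigma)\ge1$. Fix a curve $x$, a lift $\tilde x$, and a generator $g$ of its stabilizer, and orient $\tilde x$ in the direction of $g$. The endpoints of $\tilde x$ cut the circle into open intervals $L$ and $R$, to the left and right of $\tilde x$. Order both in the direction of $g$. A lift $u$ crossing $\tilde x$ has endpoints $u_L\in L$ and $u_R\in R$. For $p,p'$ in the same interval, put $\delta(p,p')=j$ if $p'=g^jp$, and $\delta(p,p')=j+\frac12$ if $g^jp<p'<g^{j+1}p$.

\begin{defn}
For lifts $u,v$ crossing $\tilde x$, let
\[ \tw(u,v)=\delta(u_L,v_L)-\delta(u_R,v_R). \]
For bases $\mu,\nu$, consider the convex hull of the finite set of numbers $\tw(u,v)$, where $u$ and $v$ run over the lifts of $\mu$ and $\nu$ crossing $\tilde x$. Let $T_x(\mu,\nu)$ be the point of this interval closest to zero. Put $t_x(\mu,\nu)=T_x(\mu,\nu)$ if $|T_x(\mu,\nu)|\ge14$, and $t_x(\mu,\nu)=0$ otherwise.
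\end{defn}

These numbers do not depend on $\tilde x$ or $g$. They change sign when $\mu$ and $\nu$ are exchanged, and $T_{\psi x}(\psi\mu,\psi\nu)=T_x(\mu,\nu)$ for any orientation-preserving diffeomorphism $\psi$. Turning right along $x$ moves $v_R$ by $g^{-1}$, so positive Dehn twists count positively. If $x$ crosses an arc common to $\mu$ and $\nu$, then $T_x(\mu,\nu)=0$.

\begin{lem}\label{basic}
\begin{enumerate}
\item At least $|\tw(u,v)|-1$ of the translates $g^jv$ cross $u$. If $\tw(u,v)\ne0$ and both lifts are directed from $L$ to $R$, the sign of these crossings is determined by the sign of $\tw(u,v)$.
\item $|T_x(\mu,\nu)+T_x(\nu,\rho)+T_x(\rho,\mu)|<6$ for all bases $\mu,\nu,\rho$.
\item If $u$ and $v$ cross $\tilde x$ and are lifts of arcs disjoint from $\mu$ and $\nu$ respectively, then $|T_x(\mu,\nu)-\tw(u,v)|<5$.
\end{enumerate}
\end{lem}
\begin{proof}
Identify $L$ and $R$ with $\rr$ so that $g$ is translation by one, and put $\sigma(u)=u_L-u_R$. Since $\delta(p,p')$ differs from $p'-p$ by less than $\frac12$, the number $\tw(u,v)$ differs from $\sigma(v)-\sigma(u)$ by less than $1$. The translate $g^jv$ crosses $u$ exactly when $-j$ lies strictly between $v_L-u_L$ and $v_R-u_R$. This gives (1). It also shows that $|\sigma(u)-\sigma(v)|\le1$ for lifts of disjoint arcs, or of the same arc.

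So the values of $\sigma$ on the lifts of $\mu$ span an interval of length at most one. Let $\sigma(\mu)$ be its midpoint. Then
\begin{equation}\label{slope}
|T_x(\mu,\nu)-\sigma(\nu)+\sigma(\mu)|<2,
\end{equation}
which gives (2). In (3) we have $|\sigma(u)-\sigma(\mu)|\le1$ and $|\sigma(v)-\sigma(\nu)|\le1$, and the bound follows.
\end{proof}

Part (2) cannot simply be summed over $x$, since arbitrarily many curves may contribute. We will show that the error vanishes for all but a few of them.

Fix a basis $\mu$. Its lifts are the edges of a tree, dual to the decomposition of $\tilde\Sigma$ into disks. The edges crossed by a lift of an arc form a path in this tree. Those crossed by a lift of a curve form a line, its \emph{axis}. Two lifts \emph{share} an edge if both cross it. Let $|x|$ be the intersection number of $x$ with $\mu$, which is the translation length of $g$. We will use the standard fact that
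\begin{equation}\label{fw}
\text{lifts of distinct curves $x,z$ share fewer than $|x|+|z|$ edges.}
\end{equation}
Indeed, otherwise a commutator of generators of their stabilizers fixes a vertex, so these generators commute and the axes coincide.

Number the edges $u_i$, $i\in\zz$, of the axis of $\tilde x$ in the direction of $g$. Give a point of $L$ or $R$ the \emph{position} $i$ if it is an endpoint of $u_i$, and $i+\frac12$ if it lies between endpoints of $u_i$ and $u_{i+1}$. The \emph{address} of a lift $v$ crossing $\tilde x$ is the pair $(p,q)$ of positions of $v_L$ and $v_R$. If $\nu$ is a basis or a family of disjoint curves, let $S_x(\nu)$ be the set of addresses of its lifts crossing $\tilde x$. The following are immediate.
\begin{itemize}
\item[(A1)] $v$ crosses $u_i$ if and only if $i$ is strictly between $p$ and $q$.
\item[(A2)] $\tw(u_i,v)$ depends only on $i$ and $(p,q)$. It is non-decreasing in $p$ and non-increasing in $q$.
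\item[(A3)] $S_x(\nu)$ is totally ordered by the coordinatewise order, and is invariant under translation by $(|x|,|x|)$.
\end{itemize}

Say that a basis or curve $\nu$ \emph{winds around} a curve $z$ if some lift of $\nu$ shares at least $3|z|$ edges with a lift of $z$. Applying Lemma \ref{basic}(1) to $u_1,\dots,u_{|x|}$ gives:
\begin{itemize}
\item[(A4)] If $|T_x(\mu,\nu)|\ge4$, then every lift of $\nu$ crossing $\tilde x$ shares at least $3|x|$ edges with it.
\end{itemize}
In particular $|x|$ is then bounded in terms of $\nu$. So only finitely many $t_x(\mu,\nu)$ are non-zero.

\begin{lem}\label{copy}
If $\nu$ winds around $z$, and $x\neq z$ is a curve with $|x|\le|z|$, then $S_x(z)\subset S_x(\nu)$.
\end{lem}
\begin{proof}
Let $\tilde z$ cross $\tilde x$. By \eqref{fw} their axes meet in a path, possibly a vertex, with at most $2|z|-1$ edges. Extend it by one edge of the axis of $\tilde z$ at each end, to a path $J$. Any $3|z|$ consecutive edges of that axis contain a translate of $J$, so some lift $v$ of $\nu$ crosses every edge of $J$.

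Each end edge of $J$ cuts off an interval of the circle, on the side away from $\tilde x$. This interval contains an endpoint of $\tilde z$ and an endpoint of $v$, but no endpoint of any $u_i$. Hence $v$ crosses $\tilde x$ and has the same address as $\tilde z$.
\end{proof}

\begin{prop}\label{exact}
Let $\mu,\nu,\rho$ be bases, and let $\CC$ be the set of curves $x$ with $|T_x(\mu,\nu)|\ge4$ and $|T_x(\mu,\rho)|\ge4$. Then $T_x(\mu,\nu)=T_x(\mu,\rho)$ for all but at most $10b$ curves $x\in\CC$.
\end{prop}
\begin{proof}
Suppose $x,z\in\CC$ cross, with $|x|\le|z|$. By (A4) and Lemma \ref{copy},
\begin{equation}\label{incl}
S_x(z)\subset S_x(\nu)\cap S_x(\rho).
\end{equation}
By (A1) and (A4), every lift of $z$ crossing $\tilde x$ therefore shares at least $3|x|$ edges with it. So $z$ winds around $x$, and $|z|>2|x|$ by \eqref{fw}. Write $x<z$ in this situation. This relation is transitive: if $x<y<z$, then $z$ winds around $y$, so $S_x(z)\supset S_x(y)\ne\emptyset$ by Lemma \ref{copy}.

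Let $Z$ be the set of maximal elements of the finite set $\CC$. No two of them cross, so $Z$ is a family of disjoint curves and has at most $2b$ members. Each $x\in\CC\setminus Z$ crosses a member of $Z$, and $x<z$ for every $z\in Z$ that it crosses. By \eqref{incl}, $S=S_x(Z)$ is a non-empty subset of both $S_x(\nu)$ and $S_x(\rho)$. Call $x$ \emph{broken} if two consecutive elements of $S$ differ in both coordinates.

Suppose $x\in\CC\setminus Z$ is not broken. By (A3), each address in $S_x(\nu)$ lies between two consecutive elements of $S$. These agree in one coordinate, so by (A2) the value of $\tw(u_i,\cdot)$ at the address lies between its values at these two elements. Thus the convex hull defining $T_x(\mu,\nu)$ can be computed from $S$ alone. The same holds for $\rho$, and so $T_x(\mu,\nu)=T_x(\mu,\rho)$.

It remains to show that at most $8b$ curves are broken. Realize $Z$ disjointly and in minimal position with $\mu$. Cutting along $\mu$ gives a disk with $2b$ sides coming from $\mu$, in which $Z$ becomes a set of disjoint segments joining distinct sides. A \emph{fork} is a pair of segments which have adjacent endpoints on one side and run from there to different sides. The segments fall into at most $4b-3$ parallel classes, since they do not cross. On each side there is one fork between each two neighboring classes. So there are fewer than $8b$ forks.

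Let $x$ be broken, with consecutive addresses $(p,q)$ and $(p',q')$, where $p<p'$ and $q<q'$. Let $\tilde z$ be the last lift of $Z$ along $\tilde x$ with address $(p,q)$, and let $\tilde z'$ be the next lift of $Z$ crossing $\tilde x$. Its address is $(p',q')$. These positions are half-integers, which we regard as vertices of the axis of $\tilde x$. We have $|q-p|\ge3|x|$, while $p'-p$ and $q'-q$ are at most $|x|$ by (A3). Suppose $q>p$; the other case is symmetric. The axes of $\tilde z$ and $\tilde z'$ meet that of $\tilde x$ in $[p,q]$ and $[p',q']$. They therefore meet each other in exactly $I=[p',q]$, which has at least $2|x|$ edges.

The lifts $\tilde z$ and $\tilde z'$ meet each edge of $I$ in adjacent points. For a lift of $Z$ passing between them there would run the whole length of the strip they bound, and so would cross $\tilde x$ between them. At an end of $I$ they therefore define a fork. This fork determines the pair $\tilde z,\tilde z'$, and hence $I$, up to deck transformations. If two broken curves $x,x'$ give the same fork, then lifts of them share at least $2\max(|x|,|x'|)$ edges, and $x=x'$ by \eqref{fw}.
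\end{proof}

\begin{thm}\label{cocycle}
Put $K=1020$. For all bases $\mu,\nu,\rho$ of $\Sigma$,
\[ \sum_x\big|t_x(\mu,\nu)+t_x(\nu,\rho)+t_x(\rho,\mu)\big|\le Kb. \]
\end{thm}
\begin{proof}
Suppose the term for $x$ is non-zero. After relabeling the bases, $|T_x(\mu,\nu)|\ge14$. By Lemma \ref{basic}(2), the term is less than $6+2\cdot14=34$, and one of the other two twisting numbers has absolute value at least $4$. Exchanging $\mu$ and $\nu$ if necessary, it is $T_x(\mu,\rho)$. If $T_x(\mu,\nu)=T_x(\mu,\rho)$, then $|T_x(\nu,\rho)|<6$ and the term vanishes. So $x$ is one of the exceptions in Proposition \ref{exact}, for one of the three choices of first basis. There are at most $30b$ such curves.
\end{proof}

For any set $\XX$ of curves put $\Phi_\XX(\mu,\nu)=\sum_{x\in\XX}t_x(\mu,\nu)$. Applying the theorem to $\mu$, $\psi\mu$ and $\psi\psi'\mu$ gives
\begin{equation}\label{product}
\big|\Phi_\XX(\mu,\psi\psi'\mu)-\Phi_\XX(\mu,\psi\mu)-\Phi_{\psi^{-1}\XX}(\mu,\psi'\mu)\big|\le Kb
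\end{equation}
for all automorphisms $\psi,\psi'$. Applying it twice gives
\begin{equation}\label{base}
\big|\Phi_\XX(\mu,\psi\mu)-\Phi_\XX(\nu,\psi\nu)-\Phi_\XX(\mu,\nu)+\Phi_{\psi^{-1}\XX}(\mu,\nu)\big|\le 2Kb.
\end{equation}

\begin{lem}\label{dehn}
Let $c$ be homologically non-trivial or boundary parallel, and fix a basis $\mu$. Up to an error bounded independently of $n\in\zz$ and of $\XX$, the number $\Phi_\XX(\mu,D_c^n\mu)$ is $n$ if $c\in\XX$, and $0$ otherwise.
\end{lem}
\begin{proof}
The last two terms in \eqref{base} are bounded by $\sum_x|t_x(\mu,\nu)|$, so we may use any basis we like.

If $[c]\neq0$, every component of $\Sigma\setminus c$ meets $\partial\Sigma$. So we can choose $\mu$ to meet $c$ in a single point, on an arc $a$. Then $T_c(\mu,D_c^n\mu)=n$. Cutting along the other arcs of $\mu$ leaves an annulus with core $c$. Hence each $x\ne c$ crosses an arc of $\mu$ fixed by $D_c$, and $T_x(\mu,D_c^n\mu)=0$.

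If $[c]=0$, then $c$ is parallel to the only boundary component. One lift $\psi$ of $D_c^n$ slides each boundary line of $\tilde\Sigma$ along itself by $n$ periods. In the coordinates of Lemma \ref{basic}, a boundary line not parallel to $\tilde x$ has length at most one, being disjoint from its $g$-translates. So $|\sigma(\psi u)-\sigma(u)|<2$ if $x\neq c$, and then $t_x(\mu,D_c^n\mu)=0$. If $x=c$, then $|\sigma(\psi u)-\sigma(u)-n|<1$, and \eqref{slope} finishes the proof.
\end{proof}

\section{Two special cases}\label{special}

Before turning to lower bounds we treat the pages where Goodman's theorem can be made uniform. We use the same letter for a boundary component and a curve parallel to it. The next lemma is the argument of \cite[Section 6]{Go}.

\begin{lem}\label{sober}
Let $\alpha$ be an arc with exactly one endpoint on the boundary component $d$. Let $c$ be a curve meeting $\alpha$ once, with $[c]$ and $[d]$ linearly independent. If $\phi(\alpha)=D_d^{-k}D_c(\alpha)$ with $k\ge1$, then $\alpha$ is sobering.
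\end{lem}
\begin{proof}
The arc $D_c(\alpha)$ meets $\alpha$ only at its endpoints, and leaves to the right at both. The $k$ negative twists make it leave to the left at $d$, and create $k-1$ interior intersections, all negative. The corners of a bigon have opposite signs. So passing to minimal position can only remove an interior intersection while turning an end from right to left. Finally, $\phi(\alpha)$ is not isotopic to $\alpha$, since they differ in homology by $\pm[c]\pm k[d]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
A product of positive Dehn twists gives a Stein fillable, hence tight, contact structure. So an overtwisted monodromy of the annulus is a negative power of the twist, and the arc across the annulus is sobering.

For the same reason, an overtwisted monodromy of the pair of pants has the form $\phi=D_{d_1}^{k_1}D_{d_2}^{k_2}D_{d_3}^{k_3}$ with $k_1<0$, for some labeling $d_1,d_2,d_3$ of the boundary. Let $\gamma$ be an arc from $d_3$ to $d_2$, and stabilize along $D_{d_2}^{k_2}(\gamma)$. The new monodromy is
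\[ \phi'=D_{d_2}^{k_2}\,D_{\hat\gamma}\,D_{d_3}^{k_3}\,D_{d_1}^{k_1}. \]
Define an arc $\alpha$ as follows. It starts on $d_1$ and runs beside the last part of $\gamma$, keeping $\gamma$ on its right. It crosses the curve $d_2$, then crosses $\gamma$ once, and ends on the boundary. It misses the curve $d_3$.

The arc $D_{\hat\gamma}(\alpha)$ turns right at the crossing and runs back along $\gamma$. Its two intersections with the curve $d_2$ thus bound a bigon, and it can be isotoped off $d_2$. Since $d_1$ is disjoint from the other twisting curves, $\phi'(\alpha)=D_{d_1}^{k_1}D_{\hat\gamma}(\alpha)$. By Lemma \ref{sober}, $\alpha$ is sobering.
\end{proof}

\section{A lower bound for stabilization}\label{bound}

\begin{defn}
For an open book $B=(\Sigma,\phi)$ and a basis $\mu$ of $\Sigma$, let
\[ W(B,\mu)=\Phi_{\NN(B)}(\mu,\phi\mu),\qquad W_0(B,\mu)=\Phi_{\NN_0(B)}(\mu,\phi\mu). \]
Both are zero if $\Sigma$ is a disk.
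\end{defn}

\begin{lem}\label{lipschitz}
The following hold for $W$, and also for $W_0$.
\begin{enumerate}
\item $|W(B,\mu)-W(B,\nu)|\le2Kb(\Sigma)$ for all bases $\mu,\nu$.
\item If $B'=(\Sigma',\phi')$ is a stabilization of $B$, there are bases $\mu,\mu'$ with $|W(B',\mu')-W(B,\mu)|\le Kb(\Sigma')$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) is \eqref{base}, whose last two terms cancel by Lemma \ref{nonloose}(1).

For (2), write $\phi'=D\phi$ with $D=D_{\hat\gamma}$, and let $a$ be the cocore of the new handle. Choose a basis $\mu$ of $\Sigma$ disjoint from $\gamma$ and from the feet of the handle, and let $\mu'=\mu\cup\{a\}$. The curve $\hat\gamma$ meets $\mu'$ only once, so no arc of $D\mu'$ crosses an arc of $\mu'$. By Lemma \ref{basic}(1), every $t_x(\mu',D\mu')$ is zero. So \eqref{product} shows that $W(B',\mu')$ is within $Kb(\Sigma')$ of
\begin{equation}\label{sum}
\sum_{x\,:\,Dx\in\NN(B')}t_x(\mu',\phi\mu').
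\end{equation}

A curve crossing $a$ contributes nothing to \eqref{sum}, because $\phi$ fixes $a$. The other curves of $\Sigma'$ correspond bijectively to the curves of $\Sigma$. A lift $\tilde x$ of such a curve lies in one copy of $\tilde\Sigma$. The lifts of $\mu'$ and $\phi\mu'$ crossing $\tilde x$ are lifts of $\mu$ and $\phi\mu$ in that copy, and their endpoints keep their cyclic order. Hence $t_x(\mu',\phi\mu')=t_x(\mu,\phi\mu)$.

Finally, for $x\subset\Sigma$ we have $Dx=\phi'(\phi^{-1}x)$, so Lemma \ref{nonloose} gives
\[ Dx\in\NN(B')\iff\phi^{-1}x\in\NN(B')\iff\phi^{-1}x\in\NN(B)\iff x\in\NN(B). \]
Thus \eqref{sum} equals $W(B,\mu)$. The proof for $W_0$ is the same.
\end{proof}

Next we evaluate the sums at the far end of a path.

\begin{lem}\label{left}
Suppose $\phi$ sends $\alpha$ to the left, and let $x\in\NN(B)$. Let $u$ and $v$ be lifts of $\alpha$ and $\phi(\alpha)$ with the same initial point $o$. Then some lift $\tilde x$ crosses both, and $\tw(u,v)<0$.
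\end{lem}
\begin{proof}
By Lemma \ref{nonloose}(3), $x$ crosses $\alpha$. Put them in minimal position, let $\tilde x$ be the first lift met by $u$, and choose $g$ so that $o\in L$. The order $\prec$ seen from $o$ runs first through the points of $L$ after $o$, and then backwards through $R$.

Let $\beta$ be the arc which starts just to the left of $\alpha$, follows $\alpha$ until it nearly reaches $x$, turns left, goes once around $x$, and returns beside $\alpha$. It is embedded and disjoint from $x$, so it is not sent to the left. Its lift starting next to $o$ ends at a point $q\in L$ just before $go$. We may assume that no lift of the terminal point of $\alpha$ lies between $q$ and $go$.

Let $p\in R$ and $p'=\tilde\phi(p)$ be the terminal points of $u$ and $v$. Then $q\prec p$ and $p'\prec p$. If $p'\preceq q$, then $\tilde\phi(q)\prec\tilde\phi(p)=p'\preceq q$, and $\beta$ is sent to the left. Hence $q\prec p'\prec p$.

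If $p'$ were in $L$, we would have $o<go<p'<gp'$ in $L$. Then $v$ would cross $gv$, although $\phi(\alpha)$ is embedded. So $p'\in R$, and $p'>p$ in the order of $R$. Therefore $v$ crosses $\tilde x$ and $\tw(u,v)=-\delta(p,p')<0$.
\end{proof}

\begin{lem}\label{end}
If $B$ is not right-veering, then $W(B,\mu)\le0$ for some basis $\mu$. If $B$ has a sobering arc, then $W_0(B,\mu)=0$ for some basis $\mu$.
\end{lem}
\begin{proof}
Let $\alpha$ be sent to the left, and choose $\mu$ disjoint from $\alpha$. For $x\in\NN(B)$, Lemmas \ref{left} and \ref{basic}(3) give $T_x(\mu,\phi\mu)<5$. So $t_x(\mu,\phi\mu)\le0$, which proves the first statement.

Now let $\alpha$ be sobering, let $x\in\NN_0(B)$, and take $\tilde x$ and $v$ from Lemma \ref{left}. As $x$ is null-homologous, $\alpha$ crosses it in both directions. So there are lifts $u',u''$ of $\alpha$ crossing $\tilde x$ in opposite directions. Suppose $t_x(\mu,\phi\mu)\neq0$. By Lemma \ref{basic}(3), $\tw(u',v)$ and $\tw(u'',v)$ have the same sign and absolute value greater than $9$. By Lemma \ref{basic}(1), translates of $v$ cross both $u'$ and $u''$, and do so with opposite signs. This gives a positive interior intersection of $\alpha$ with $\phi(\alpha)$ in minimal position, a contradiction.
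\end{proof}

\begin{thm}\label{lower}
Let $B=(\Sigma,\phi)$ be overtwisted and let $\mu$ be any basis. Consider a path starting at $B$, with $\ell$ steps and with $b\le h$ for all its pages.
\begin{enumerate}
\item If its last open book is not right-veering, then $W(B,\mu)\le3K(\ell+1)h$.
\item If its last open book has a sobering arc, then $|W_0(B,\mu)|\le3K(\ell+1)h$.
\end{enumerate}
Consequently
\[ W(B,\mu)\le 80^2\big(r(B)+b(\Sigma)\big)^2,\qquad |W_0(B,\mu)|\le 80^2\big(s(B)+b(\Sigma)\big)^2. \]
\end{thm}
\begin{proof}
By Lemma \ref{lipschitz}, each of the $\ell$ steps changes the sum by at most $Kh$. Changing basis at each of the $\ell+1$ open books changes it by at most $2Kh$. Lemma \ref{end} now gives (1) and (2).

A path with $k$ stabilizations has at most $k+b(\Sigma)$ destabilizations. So we may take $h=k+b(\Sigma)$, and then $\ell+1\le2h$. The last statement follows since $6K<80^2$.
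\end{proof}

The open books $(\Sigma,D_\partial^{-n})$, where $\Sigma$ has positive genus and one boundary component, give a first application. They are overtwisted \cite[Section 3]{Go}, and have $r=0$. The boundary parallel curve lies in $\NN_0$ by (P4), so $W_0=-n+O(1)$ by Lemma \ref{dehn}. Hence $s\ge\sqrt n/80-C$. This proves Theorem \ref{main}(2) for the one-holed torus. It also shows that $s$ is not bounded in terms of $r$, even on a fixed page.

\section{Chains of pants}\label{chains}

To make $r$ large we need overtwisted open books with much \emph{positive} twisting about a non-loose curve. We get them by changing an open book near one binding component. Open books of this shape appear in \cite{Gay,EtO,OP}. The idea of producing non-loose knots by adding rotation around a binding comes from \cite{EV,Et}.

Let $(\Sigma_0,\phi_0)$ be an open book for a contact manifold $M_0$. Let $\kappa$ be a binding component and $c_m$ the corresponding boundary component of $\Sigma_0$. Attach to $c_m$ a row of pairs of pants $P_m,\dots,P_1$, where $\partial P_i=c_{i-1}\cup c_i\cup a_i$. On the resulting surface $\Sigma$ define
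\[ B(k_0,\dots,k_m)=\Big(\Sigma,\ \phi_0\prod_{i=1}^mD_{a_i}\prod_{i=0}^mD_{c_i}^{k_i}\Big). \]

Identify the homology of the tori around $\kappa$ with $\zz^2$, so that the longitude given by the page is $\lambda_m=(1,0)$ and the meridian is $f_{m+1}=(0,1)$. Define vectors by descending induction:
\[ f_i=f_{i+1}-k_i\lambda_i,\qquad\lambda_{i-1}=\lambda_i-f_i. \]
Then $\det(\lambda_i,f_i)=\det(\lambda_i,f_{i+1})=\det(\lambda_{i-1},\lambda_i)=1$.

A path $v(h)$ in $\rr^2$ with $\det(v,v')>0$ defines a contact form $\det(v(h),dy)$ on $T^2\times I$, where $y\in\rr^2/\zz^2$. We call such a form \emph{toric}. The characteristic foliation on $T^2\times\{h\}$ is linear with direction $v(h)$, and the Reeb field is $v'/\det(v,v')$. The contact structure depends only on the direction of $v$, and is universally tight.

The construction of \cite{TW} gives a compatible form on $M_0$ which is toric on a neighborhood $N$ of $\kappa$, and slightly beyond it. There $\det(\lambda_m,v')>0$. The direction of $v$ turns counterclockwise from $-f_{m+1}$ at $\kappa$ to a direction on $\partial N$ which falls short of $\lambda_m$ by as little as we please.

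\begin{lem}\label{model}
The contact manifold of $B(k_0,\dots,k_m)$ is $(M_0\setminus N)\cup V$, where $V$ is a toric solid torus with meridian $f_0$. In $V$ the direction of $v$ starts at $-f_0$ on the core and turns counterclockwise through $\lambda_0,\dots,\lambda_{m-1}$ to the direction on $\partial N$, by less than $\pi$ at each step. For $i<m$, the curve $c_i$ is realized by a Legendrian leaf of the torus $T_i$ at which $v$ passes $\lambda_i$.
\end{lem}
\begin{proof}
Rescale the form on $M_0$ so that the value $v_*$ of $v$ on $\partial N$ lies on the segment from $\lambda_{m-1}$ to $\lambda_m$. Continue $v$ inwards by the polygonal path with vertices $-f_0,\lambda_0,\dots,\lambda_{m-1},v_*$. Its sides have directions $\lambda_0+f_0,f_1,\dots,f_m$. At the corner $\lambda_i$, or at $v_*$ when $i=m$, both tangent directions $w$ satisfy $\det(v,w)>0$ and $\det(\lambda_i,w)>0$. These conditions are convex, so we can round the corners while keeping them. Taking $v=-f_0+h^2(\lambda_0+f_0)$ near $h=0$ gives a smooth contact form on a solid torus $V$ with meridian $f_0$.

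Put $e_j(y)=\exp\big(2\pi\sqrt{-1}\det(\lambda_j,y)\big)$. Over an interval in the middle of the side with direction $f_i$, let
\[ \Theta=(1-\chi(h))\,e_{i-1}+\chi(h)\,e_i, \]
where $\chi$ increases from $0$ to $1$ with $\chi'>0$ at $\chi=\frac12$. Outside these intervals let $\Theta$ be the appropriate $e_i$. Near $\partial N$ the argument of $\Theta=e_m$ is the fibration of the old open book.

Over the $i$th interval $\Theta$ vanishes transversely along one circle parallel to $f_i$. The Reeb field there is $f_i$, and its time $t$ flow multiplies $\Theta$ by $e^{2\pi\sqrt{-1}t}$. Outside the intervals, $\det(\lambda_i,v')>0$ says that $\arg\Theta$ increases along the Reeb field. So $\arg\Theta$ extends the old fibration to an open book whose pages are positively transverse to the Reeb field. Its new binding components are the core of $V$ and the $m$ circles. As boundary of the page the $i$th circle has class $\lambda_i-\lambda_{i-1}=f_i$, so the binding is positively transverse to the contact structure. The open book is therefore compatible.

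Over the $i$th interval, a page is a section of the flow of $f_i$ over an annulus with one point removed. This is $P_i$, and the flow returns it to itself by the identity. When such a trivializing direction changes by $k\lambda$ as we move away from a binding component, across an annulus of the page with core $\lambda$, the monodromy gains $k$ positive twists. (The sign can be checked on the positive Hopf-band: the path from $-f$ through $\lambda$ to $f+\lambda$ gives the tight sphere.) Since $f_{i+1}=f_i+k_i\lambda_i$, we get $k_i$ twists about $c_i$. At the $i$th circle, the flow direction is the meridian plus the page longitude, so we get one twist about $a_i$. Finally, $\Theta=e_i$ on $T_i$, so the leaves of $T_i$ lie in pages and represent $c_i$.
\end{proof}

\begin{lem}\label{core}
If $M_0\setminus N$ is universally tight and has incompressible boundary, then $c_0$ is non-loose in $B(k_0,\dots,k_m)$.
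\end{lem}
\begin{proof}
By Theorem \ref{colin}, applied to $\partial N$, the complement of the core of $V$ is tight. Inside $T_0$ the direction turns from $-f_0$ to the longitude $\lambda_0$. Perturb $T_0$ to a convex torus with two dividing curves and with the leaf $c_0$ as a Legendrian divide. It then bounds a standard neighborhood of a Legendrian knot isotopic to that leaf \cite{EH}. This neighborhood contains the core, so its complement is tight. Now apply (P3).
\end{proof}

For the upper bound we use the move of \cite[Section 6]{Go}.

\begin{lem}\label{move}
If $0<i<m$, then $B(\dots,k_{i-1},-1,k_{i+1},\dots)$, with $-1$ in place $i$, is a stabilization of $B(\dots,k_{i-1}-1,k_{i+1}-1,\dots)$.
\end{lem}
\begin{proof}
The lantern relation on $P_i\cup P_{i+1}$ gives
\[ D_{a_i}D_{a_{i+1}}D_{c_i}^{-1}=D_{c_{i-1}}^{-1}D_{c_{i+1}}^{-1}D_yD_z, \]
where $y$ encloses $a_i$ and $a_{i+1}$. The arc inside $y$ joining these two holes meets $z$ once and misses the other twisting curves of the new factorization. Remove $D_z$ and cut along this arc. The holes merge into one, which is parallel to $y$.
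\end{proof}

\begin{proof}[Proof of Theorem \ref{fixed}]
Choose $(\Sigma_0,\phi_0)$ compatible with $\xi$, with connected binding $\kappa$ and positive genus. The hypothesis of Lemma \ref{core} holds, by Section \ref{background}. Let
\[ B_n=B(n-1,\,-2,\,-2-n,\,-2,\,-1). \]
The recursion gives
\[ \lambda_3=(0,-1),\quad\lambda_2=(-1,0),\quad\lambda_1=(n,1),\quad\lambda_0=(1,0),\quad f_0=(0,1). \]
So $V$ has the same meridian as $N$, and its direction turns by exactly $2\pi$ more. In other words, $B_n$ is compatible with the full Lutz twist of $\xi$ along $\kappa$. That structure is overtwisted and homotopic to $\xi$ as a plane field \cite[Section 4.5]{Ge}. By Eliashberg's classification \cite{El} it is isotopic to $\xi$.

The curve $c_0$ is non-loose by Lemma \ref{core}. The curve $c_2$ is not. Indeed, between $T_0$ and $T_2$ the direction passes through the meridian $f_0$, so there is an overtwisted disk in the interior of the solid torus bounded by $T_2$.

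The monodromy of $B_n$ is $D_{c_0}^nD_{c_2}^{-n}\phi$, where $\phi$ is the monodromy of $B_0$. Fix a basis $\mu$. The twist $D_{c_0}$ fixes $c_2$, and $|\Phi_\XX(\mu,\phi\mu)|$ is bounded independently of $\XX$. So \eqref{product} and Lemma \ref{dehn} give
\[ W(B_n,\mu)=n+O(1). \]
Both lower bounds now follow from Theorem \ref{lower}.

By Lemma \ref{move}, the open book $B(n-1,-1,-1,-1-n,-2,-1)$ destabilizes to $B_n$ at place $2$ and to $B_{n-1}$ at place $1$. This gives a path from $B_n$ to $B_0$ with $n$ stabilizations, $2n$ steps, and $h=b(\Sigma)+1$. In $B_0$, the arc $\alpha\subset P_1$ from $c_0$ to $a_1$ has image $D_{c_0}^{-1}D_{a_1}(\alpha)$. It is sobering by Lemma \ref{sober}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2) and (3)]
The one-holed torus was treated in Section \ref{bound}, and $r\le s$. So it remains to prove (3).

Every surface with $b\ge3$ is obtained by attaching one-handles to the four-holed sphere or to the two-holed torus. Stabilizing a family $j$ times, along arcs independent of $n$, lowers $r$ by at most $j$. It also preserves the form $D_c^n\phi$, up to conjugation. So it is enough to treat these two pages.

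Take $m=1$ and $B_n=B(n,-3)$. Then
\[ \lambda_0=(-2,-1),\qquad f_0=(2n+3,\,n+1). \]
Suppose $(\Sigma_0,\phi_0)$ satisfies the hypothesis of Lemma \ref{core} and also:
\begin{itemize}
\item[$(*)$] for each $0<j<\frac12$, there is a tubular neighborhood of $\kappa$ in $M_0$ whose boundary has linear characteristic foliation with direction $(1,j)$.
\end{itemize}
On its way from $\lambda_0$ towards $\lambda_1=(1,0)$, the direction in $V$ passes $(0,-1)$. So the outer part of $V$ is a copy of $N\setminus\kappa$, and the contact manifold of $B_n$ contains $M_0\setminus\kappa$. In particular it contains the torus of $(*)$ with $j=(n+1)/(2n+3)$. This torus now bounds a solid torus with meridian $f_0$, and its leaves are meridians. They bound overtwisted disks, so $B_n$ is overtwisted.

On the other hand $c_0$ is non-loose by Lemma \ref{core}. As before, \eqref{product} and Lemma \ref{dehn} give $W(B_n,\mu)=n+O(1)$, and Theorem \ref{lower} gives $r(B_n)\ge\sqrt n/80-C$. It remains to find $(\Sigma_0,\phi_0)$ for each of the two pages.

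For the two-holed torus, use the genus one open book of the tight $S^3$ whose binding $\kappa$ is the right-handed trefoil. The hypothesis of Lemma \ref{core} holds since $\kappa$ is the whole binding. The binding has self-linking number $1$, so by \cite{EH} it is the transverse push-off of the Legendrian trefoil with $tb=1$. A standard neighborhood of the latter contains tubular neighborhoods of $\kappa$ with every characteristic direction $(1,j)$, $j<1$. This gives $(*)$.

For the four-holed sphere, let $\Sigma_0$ be a pair of pants with boundary $c_1\cup d_1\cup d_2$, and let $\phi_0=D_{d_1}^2D_{d_2}^2$. On collars of the boundary use coordinates $(h,\theta)$, with $h\ge0$ pointing inwards and $\theta\in\rr/\zz$. Choose a one-form $\beta$ with $d\beta>0$ which equals $(\frac12-h)\,d\theta$ on thin collars of $d_1$ and $d_2$. On a collar of $c_1$ let it equal $(\epsilon-h)\,d\theta$ for $0\le h\le\frac34+\epsilon$, with $\epsilon>0$ small. Such a form exists because $\frac12+\frac12-\frac34>0$.

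Give $\Sigma_0\times\rr/\zz$ the contact form $dt+\beta$. Over $d_i$ the characteristic leaves have direction $\partial_t-2\partial_\theta$. Collapsing them produces a binding component with two positive twists, as in Lemma \ref{model}. The result is $M_0\setminus N$. Its Reeb orbits form a Seifert fibration over a disk with two cone points of order two. So its boundary is incompressible, and its universal cover has the shape $(F\times\rr,\,dt+\tilde\beta)$, which is tight. The tori over the collar of $c_1$ have directions $(1,h-\epsilon)$, which gives $(*)$.
\end{proof}

\begin{rem}
The overtwistedness of the four-holed sphere examples also follows from Park's classification \cite{Pa}. Note too that in Theorem \ref{fixed} the open books $B_0$ and $B_n$ have the same page and the same contact structure, but any common stabilization of them needs at least $\sqrt n/80-C$ Hopf-bands. So for no overtwisted contact structure can the number of stabilizations in Giroux's theorem be bounded in terms of the pages.
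\end{rem}

The square root enters because the constant in Theorem \ref{cocycle} grows with the page. By Theorem \ref{fixed}, a path from $B_n$ which uses only $o(n)$ stabilizations would have to pass through pages of unbounded complexity. We do not know whether that can help.

\begin{quest}
Does $s(B_n)$ grow linearly for the family in Theorem \ref{fixed}? If the number of steps is not restricted, can every overtwisted open book be joined to one with a sobering arc through pages whose Betti numbers are bounded in terms of its own page?
\end{quest}

\begin{thebibliography}{99}
\bibitem{BM} S. Baader, F. Misev, \emph{On the stabilisation height of fibre surfaces in $S^3$}, arXiv:1607.00857.
\bibitem{Ba} J. Baldwin, \emph{Tight contact structures and genus one fibered knots}, Algebr. Geom. Topol. 7 (2007).
\bibitem{BBF} M. Bestvina, K. Bromberg, K. Fujiwara, \emph{Stable commutator length on mapping class groups}, Ann. Inst. Fourier 66 (2016).
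\bibitem{Br} R. Brooks, \emph{Some remarks on bounded cohomology}, in Ann. of Math. Stud. 97 (1981).
\bibitem{Co} V. Colin, \emph{Recollement de vari\'et\'es de contact tendues}, Bull. Soc. Math. France 127 (1999).
\bibitem{El} Y. Eliashberg, \emph{Classification of overtwisted contact structures on 3-manifolds}, Invent. Math. 98 (1989).
\bibitem{EgO} T. Etg\"u, B. Ozbagci, \emph{On the relative Giroux correspondence}, in Proc. Sympos. Pure Math. 82 (2011).
\bibitem{Et} J. Etnyre, \emph{On knots in overtwisted contact structures}, Quantum Topol. 4 (2013).
\bibitem{EH} J. Etnyre, K. Honda, \emph{Knots and contact geometry I}, J. Symplectic Geom. 1 (2001).
\bibitem{EtO} J. Etnyre, B. Ozbagci, \emph{Open books and plumbings}, Int. Math. Res. Not. (2006).
\bibitem{EV} J. Etnyre, D. S. Vela-Vick, \emph{Torsion and open book decompositions}, Int. Math. Res. Not. (2010).
\bibitem{Gay} D. Gay, \emph{Open books and configurations of symplectic surfaces}, Algebr. Geom. Topol. 3 (2003).
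\bibitem{Ge} H. Geiges, \emph{An introduction to contact topology}, Cambridge Univ. Press (2008).
\bibitem{Gi} E. Giroux, \emph{G\'eom\'etrie de contact: de la dimension trois vers les dimensions sup\'erieures}, Proc. ICM, Beijing (2002).
\bibitem{Go} N. Goodman, \emph{Overtwisted open books from sobering arcs}, Algebr. Geom. Topol. 5 (2005), 1173--1195.
\bibitem{HKM1} K. Honda, W. Kazez, G. Mati\'c, \emph{Right-veering diffeomorphisms of compact surfaces with boundary}, Invent. Math. 169 (2007).
\bibitem{HKM2} K. Honda, W. Kazez, G. Mati\'c, \emph{The contact invariant in sutured Floer homology}, Invent. Math. 176 (2009).
\bibitem{HKM3} K. Honda, W. Kazez, G. Mati\'c, \emph{On the contact class in Heegaard Floer homology}, J. Differential Geom. 83 (2009).
\bibitem{IK1} T. Ito, K. Kawamuro, \emph{Visualizing overtwisted discs in open books}, arXiv:1310.6404.
\bibitem{IK2} T. Ito, K. Kawamuro, \emph{Twist left-veering open books, overtwistedness, looseness and virtual looseness}, arXiv:1909.05993.
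\bibitem{KR} W. Kazez, R. Roberts, \emph{Fractional Dehn twists in knot theory and contact topology}, Algebr. Geom. Topol. 13 (2013).
\bibitem{Le} Y. Lekili, \emph{Planar open books with four binding components}, Algebr. Geom. Topol. 11 (2011).
\bibitem{Li} P. Lisca, \emph{On overtwisted, right-veering open books}, Pacific J. Math. 257 (2012).
\bibitem{MM} H. Masur, Y. Minsky, \emph{Geometry of the complex of curves II}, Geom. Funct. Anal. 10 (2000).
\bibitem{OP} B. Ozbagci, M. Pamuk, \emph{Lutz twist and contact open books}, preprint (2009).
\bibitem{Pa} H. Park, \emph{Open book decompositions with page a four-punctured sphere}, arXiv:2601.11871.
\bibitem{SV} A. Stipsicz, V. V\'ertesi, \emph{On invariants for Legendrian knots}, Pacific J. Math. 239 (2009).
\bibitem{TW} W. Thurston, H. Winkelnkemper, \emph{On the existence of contact forms}, Proc. Amer. Math. Soc. 52 (1975).
\bibitem{Wa} A. Wand, \emph{Tightness is preserved by Legendrian surgery}, Ann. of Math. 182 (2015).
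\end{thebibliography}

\end{document}
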